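\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\T}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title{The Johnson-Lindenstrauss Transform Contains\\ Its Own Gaussian Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocki, Blum, Datta and Sheffet proved that the Gaussian Johnson-Lindenstrauss
transform is differentially private: a bounded rank-one change to a matrix with
large singular values barely affects the distribution of its random projection.
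We give a short, self-contained proof. We split the projection into independent
Gaussian parts and condition on all but one of them. The change of covariance
then becomes a shift of a standard Gaussian vector, and one application of
Markov's inequality completes the argument. There are no determinants, matrix
inverses, eigenvalue perturbation bounds or composition theorems.

The same argument covers their algorithm for publishing a graph Laplacian and
their algorithm for publishing a covariance matrix. Each of the three statements
follows in a few lines from a single claim. We recover the original constants
throughout the range in which the original proof applies, and obtain an explicit
threshold that is valid for all $\epsilon>0$ and $0<\delta<1$.
\end{abstract}

\section{Introduction}

The Johnson-Lindenstrauss (JL) transform~\cite{JL84} multiplies a data matrix $A$
by a matrix $M$ with $r$ rows of independent standard Gaussians. It is usually
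applied to save time or space. Blocki, Blum, Datta and Sheffet~\cite{BBDS12}
discovered that it also protects the data. If $M$ is kept secret and the singular
values of $A$ are large, then $MA$ satisfies differential privacy~\cite{DMNS06}
with no noise added. From this they obtained algorithms for cut queries and for
directional variance queries whose additive error does not grow with the size of
the input.

The difficulty in their theorem is that neighboring inputs yield Gaussians with
different \emph{covariances}. The familiar Gaussian mechanism~\cite{DKMMN06}
compares Gaussians with different \emph{means}, which is much easier. The
original proof and its refinements therefore work with the densities of two
multivariate Gaussians, and must control their determinants and inverse
covariances. We show that the comparison of means is all that is needed.

Fix an integer $r\ge1$, $\epsilon>0$ and $0<\delta<1$, and set
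\begin{equation}\label{eq:w0}
\ell=\ln(1/\delta),\qquad
w_0=\frac{\sqrt{(r+2\ell)(\epsilon+2\ell)}}{\epsilon}.
\end{equation}
Each of the three privacy statements of~\cite{BBDS12} has a parameter $w$, which
is either a lower bound on the spectrum or the amount by which the spectrum is
raised. We prove $(\epsilon,\delta)$-differential privacy for
\begin{itemize}
\item their Laplacian algorithm, when $w\ge2w_0$ (Theorem~\ref{thm:graph});
\item their covariance algorithm, when $w\ge w_0$ (Theorem~\ref{thm:cov});
\item the plain transform $A\mapsto MA$, on matrices whose singular values are at
least $w\ge2w_0+2$ (Theorem~\ref{thm:plain}).
\end{itemize}
The values of $w$ chosen in~\cite{BBDS12} meet these conditions whenever
$\epsilon\le6\ln(2/\delta)$. No upper bound on $\epsilon$ is stated there, but
one is implicit. The composition step of the original proof requires
$\epsilon\le1.2\ln(2/\delta)$, and the original choices of $w$ can fail to give
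privacy when $\epsilon$ is very large. Appendix~\ref{app} verifies these three
assertions.

\paragraph{Our technique.}
The idea is already visible in one dimension. Suppose we release $r$ centered
Gaussians, whose variance is $w$ on one input and $w+1$ on its neighbor. With
independent $y,h\sim\cN(0,I_r)$, the two outputs can be generated as
\[
\sqrt{w/2}\;y+\sqrt{w/2}\;h
\qquad\text{and}\qquad
\sqrt{w/2+1}\;y+\sqrt{w/2}\;h .
\]
Now reveal $y$. What is left is a Gaussian mechanism with noise $\sqrt{w/2}\,h$.
Its two means are at distance at most $\|y\|/\sqrt{2w}$, which is $\|y\|/w$
standard deviations. Since $\|y\|$ is about $\sqrt r$, it suffices to take $w$ of
order $\sqrt{r\ell}/\epsilon$.

It matters that only \emph{part} of the common variance serves as noise. Had we
used all of it, the shift would have been $\|y\|/\sqrt w$ standard deviations,
and the requirement on $w$ would have been squared. The part we leave behind
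moves the square root away from $0$, where it is steep.

In higher dimension we do the same. We write the two covariances as $F\T F+N$ and
${F'}\T F'+N$, where $F'-F$ has rank one and the common part $N$ is large in the
direction of that difference. The three theorems correspond to three choices of
$F$, $F'$ and $N$.

\paragraph{Organization.}
Related work is reviewed below, and Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:graph} treats graphs and contains Claim~\ref{clm:main}, the only
probabilistic step of the privacy proofs. Section~\ref{sec:cov} treats general
matrices and compares the proof with earlier ones. Section~\ref{sec:open} closes
with two questions.

\subsection{Related Work}

The theorems we reprove, and the algorithms we analyze, are those
of~\cite{BBDS12}. Kairouz, Oh and Viswanath~\cite{KOV15} improved the parameters
of the Laplacian algorithm by combining the original one-row lemma with a sharper
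composition theorem. Sheffet~\cite{She15} analyzed all $r$ rows together for data
with bounded rows, and removed a factor of $\log r$ from the threshold. Lev et
al.~\cite{Lev25} gave a shorter and tighter analysis through R\'enyi divergence,
and later extended it to certain rank-two changes of the
covariance~\cite{Lev26}. Wei et al.~\cite{WLMZ23} computed the exact privacy
profile of the projection in terms of leverage scores. Alabi et al.~\cite{AKTVZ23}
proved that sampling from a centered Gaussian is private whenever its covariance
is stable in relative Frobenius norm. The contribution of the present paper is
the proof, and not the order of magnitude of $w_0$.

The closest precedent for our argument is the work of Kenthapadi, Korolova,
Mironov and Mishra~\cite{KKMM13}. They add explicit Gaussian noise to a
projection, condition on the projection matrix, and apply the Gaussian mechanism
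with a $\chi^2$ bound on its random sensitivity. It is also known that appending
rows to the data amounts to adding Gaussian noise to the
projection~\cite{BBDS12,Lev25}, and Lev et al.~\cite{Lev25} remark that a noisy
projection can be viewed as a Gaussian mechanism. Our proof of
Theorem~\ref{thm:cov} is essentially the combination of these observations. Ghazi
et al.~\cite{GHKM23} use the related idea that the noise of a Gaussian mechanism
can supply the variance of a private sample. Bounding a privacy loss through its
exponential moment is standard~\cite{ACG16,BS16,Mir17}. What we have not found in
earlier work are the two splittings behind Theorems~\ref{thm:graph}
and~\ref{thm:plain}. They make conditioning work in the cases where using the
added noise as it stands is quadratically too weak, or where there is no added
noise at all.

\section{Definitions, Preliminaries and Notation}\label{sec:prelim}

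\paragraph{Privacy and utility.}
We use the neighboring relations of~\cite{BBDS12}. Graphs have $n$ vertices and
edge weights in $[0,1]$, and neighboring graphs differ in one weight. Neighboring
$n\times d$ matrices differ in one row, by a vector of Euclidean norm at most
$1$. The rows themselves may be arbitrarily long.

\begin{definition}
For two distributions $P,P'$ we write $P\approx P'$ if every measurable set $\cS$
satisfies $P'(\cS)\le e^\epsilon P(\cS)+\delta$ and
$P(\cS)\le e^\epsilon P'(\cS)+\delta$. An algorithm is
\emph{$(\epsilon,\delta)$-differentially private} if its output distributions on
any two neighbors are related by $\approx$.
\end{definition}

Applying the same function to both samples preserves $\approx$. An estimate $R$
of a quantity $\Phi\ge0$ is an \emph{$(\eta,\tau,\nu)$-approximation} if
$|R-\Phi|\le\eta\Phi+\tau$ with probability at least $1-\nu$.

\paragraph{Linear algebra.}
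For symmetric matrices, $N\succeq N'$ means that $x\T Nx\ge x\T N'x$ for all $x$.
The singular values of an $n\times d$ matrix $A$ are \emph{at least $w$} if
$\|Ax\|\ge w\|x\|$ for all $x\in\R^d$. We write $e_a$ for a standard basis vector
and $\one$ for the all-ones vector.

\paragraph{Gaussians.}
The letter $M$ always denotes a matrix with $r$ rows and independent $\cN(0,1)$
entries. For $\Sigma\succeq0$, possibly singular, let $\cG(\Sigma)$ be the
distribution of a matrix with $r$ independent rows drawn from $\cN(0,\Sigma)$.
Then $MB\sim\cG(B\T B)$ for every fixed $B$, and the sum of independent samples
from $\cG(\Sigma_1)$ and $\cG(\Sigma_2)$ has distribution
$\cG(\Sigma_1+\Sigma_2)$. For $h\sim\cN(0,I_r)$ we use the two standard integrals
\begin{equation}\label{eq:mgf}
\E\,e^{\langle x,h\rangle}=e^{\|x\|^2/2},\qquad
\E\,e^{t\|h\|^2/2}=(1-t)^{-r/2}\quad(t<1).
\end{equation}
The JL lemma is needed only for utility.

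\begin{theorem}[\cite{JL84}; see \cite{DG03}]\label{thm:JL}
Let $0<\eta<1/2$, $0<\nu<1$ and $r\ge8\ln(2/\nu)/\eta^2$. For every fixed $x$,
with probability at least $1-\nu$ we have
$\bigl|\frac1r\|Mx\|^2-\|x\|^2\bigr|\le\eta\|x\|^2$.
\end{theorem}

\paragraph{Laplacians.}
Let $e_{a,b}=e_a-e_b$ and $L_{a,b}=e_{a,b}e_{a,b}\T$. If $G$ has weights
$p_{a,b}$, its edge matrix $E_G$ has a row $\sqrt{p_{a,b}}\,e_{a,b}\T$ for each
pair $a<b$, and its Laplacian is $L_G=E_G\T E_G=\sum_{a<b}p_{a,b}L_{a,b}$. The
weight of the cut defined by a vertex set $S$ with indicator $\one_S$ is
$\Phi_G(S)=\one_S\T L_G\one_S$. The complete graph has $L_{K_n}=nI-\one\one\T$,
which is $n$ times the orthogonal projection onto $\one^\perp$. Since
$e_{a,b}/\sqrt2$ is a unit vector in $\one^\perp$,
\begin{equation}\label{eq:Kn}
L_{K_n}\succeq\tfrac n2L_{a,b}.
\end{equation}

\section{Releasing a Graph Laplacian}\label{sec:graph}

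We state the algorithm of~\cite{BBDS12} with $w$ left as a parameter.

\begin{algo}\label{alg:graph}
The input is a graph $G$ and a parameter $0<w\le n/2$.
\begin{enumerate}
\item Form a graph $H$ by giving each pair $a<b$ the weight
$\frac wn+(1-\frac wn)p_{a,b}$.
\item Draw $M$ and output $\tilde L=\frac1r(ME_H)\T(ME_H)$.
\end{enumerate}
A cut query $S$ of size $s$ is answered by
$R(S)=\bigl(\one_S\T\tilde L\one_S-\frac wn s(n-s)\bigr)\big/\bigl(1-\frac wn\bigr)$.
\end{algo}

\begin{theorem}\label{thm:graph}
If $w\ge2w_0$, then Algorithm~\ref{alg:graph} is
$(\epsilon,\delta)$-differentially private.
\end{theorem}

\begin{theorem}\label{thm:graphutil}
With $\eta,\nu,r$ as in Theorem~\ref{thm:JL}, $R(S)$ is an
$(\eta,2\eta ws,\nu)$-approximation of $\Phi_G(S)$.
\end{theorem}

The utility argument is that of~\cite{BBDS12}, and we include it for
completeness.

\begin{proof}[Proof of Theorem~\ref{thm:graphutil}]
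We have $\|E_H\one_S\|^2=\frac wn s(n-s)+(1-\frac wn)\Phi_G(S)$. Apply
Theorem~\ref{thm:JL} to $E_H\one_S$ and divide the error by
$1-\frac wn\ge\frac12$.
\end{proof}

Privacy, here and in the next section, rests on the following claim.

\begin{claim}\label{clm:main}
Let $F$ and $F'$ be matrices whose difference $\Delta=F'-F$ has rank at most one,
and let $N\succeq w_0^2\,\Delta\T\Delta$. Then
$\cG(F\T F+N)\approx\cG({F'}\T F'+N)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:graph} from Claim~\ref{clm:main}]
The output is a function of $ME_H\sim\cG(L_H)$. Name two neighbors so that
$L_{H'}=L_H+cL_{a,b}$ with $0\le c\le1$. By~\eqref{eq:Kn},
$L_H\succeq\frac wnL_{K_n}\succeq\frac w2L_{a,b}$. We use half of this weight as
noise. Take
\[
F=\sqrt{\tfrac w4}\;e_{a,b}\T,\qquad
F'=\sqrt{\tfrac w4+c}\;e_{a,b}\T,\qquad
N=L_H-\tfrac w4L_{a,b},
\]
so that $L_H=F\T F+N$ and $L_{H'}={F'}\T F'+N$. Since
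$0\le\sqrt{w/4+c}-\sqrt{w/4}\le1/\sqrt w$, we get
\[
w_0^2\,\Delta\T\Delta\;\preceq\;\frac{w_0^2}{w}L_{a,b}
\;\preceq\;\frac w4L_{a,b}\;\preceq\;N .
\]
Claim~\ref{clm:main} gives $\cG(L_H)\approx\cG(L_{H'})$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:main}]
Write $\Delta=uv\T$ with $\|u\|=1$, so that $\Delta\T\Delta=vv\T$. Draw $M$,
$Z\sim\cG(N-w_0^2vv\T)$ and $h\sim\cN(0,I_r)$ independently, and put $g=Mu/w_0$.
Covariances add, so the matrices
\begin{align*}
X&=MF+Z+w_0\,hv\T,\\
X'&=MF'+Z+w_0\,hv\T=MF+Z+w_0\,(h+g)v\T
\end{align*}
have the two distributions in the claim.

Fix a measurable set $\cS$ and condition on $M$ and $Z$, which also fixes $g$.
Let $T=\{y:MF+Z+w_0\,yv\T\in\cS\}$. Then $X\in\cS$ exactly when $h\in T$, and
$X'\in\cS$ exactly when $h+g\in T$. The density $\varphi$ of $h$ satisfies
$\varphi(h)=e^{\xi}\varphi(h+g)$, where $\xi=\langle g,h\rangle+\frac12\|g\|^2$.
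Therefore
\[
\Pr_h[\,h+g\in T,\ \xi\le\epsilon\,]
\le e^\epsilon\int_{h+g\in T}\varphi(h+g)\,dh
=e^\epsilon\Pr_h[\,h\in T\,].
\]
Averaging over $M$ and $Z$ gives
$\Pr[X'\in\cS]\le e^\epsilon\Pr[X\in\cS]+\Pr[\xi>\epsilon]$.

To bound the last term, let $\lambda=2\ell/\epsilon$. The definition of $w_0$
says that $\lambda(\lambda+1)/w_0^2=2\ell/(r+2\ell)$. Apply~\eqref{eq:mgf} first
to $h$ and then to $w_0g\sim\cN(0,I_r)$:
\[
\E\,e^{\lambda\xi}
=\E\,e^{\lambda(\lambda+1)\|g\|^2/2}
=\Bigl(1-\frac{2\ell}{r+2\ell}\Bigr)^{-r/2}
=\Bigl(1+\frac{2\ell}r\Bigr)^{r/2}\le e^{\ell}.
\]
By Markov's inequality,
$\Pr[\xi>\epsilon]\le e^{\ell-\lambda\epsilon}=e^{-\ell}=\delta$. The hypothesis
is symmetric in $F$ and $F'$, so the reverse inequality holds as well.
\end{proof}

\section{Releasing a Covariance Matrix}\label{sec:cov}

\subsection{The Algorithm}

For an $n\times d$ matrix $A$, let $\bar A=(I-\frac1n\one\one\T)A$ be its
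centered version. The variance of $A$ in a unit direction $x$ is
$\Phi_A(x)=\|\bar Ax\|^2$.

\begin{algo}\label{alg:cov}
The input is a matrix $A$ and a parameter $w>0$.
\begin{enumerate}
\item Form a matrix $B$ with $B\T B=\bar A\T\bar A+w^2I$.
\item Draw $M$ and output $\tilde C=\frac1r(MB)\T(MB)$.
\end{enumerate}
A query $x$ is answered by $R(x)=x\T\tilde Cx-w^2$.
\end{algo}

In~\cite{BBDS12}, $B$ is formed by replacing each singular value $\sigma$ of
$\bar A$ with $\sqrt{\sigma^2+w^2}$, which presupposes $n\ge d$. Appending the
rows of $wI$ to $\bar A$ works for all $n$ and $d$. The output distribution does
not depend on this choice.

\begin{theorem}\label{thm:cov}
If $w\ge w_0$, then Algorithm~\ref{alg:cov} is $(\epsilon,\delta)$-differentially
private.
\end{theorem}

\begin{theorem}\label{thm:covutil}
With $\eta,\nu,r$ as in Theorem~\ref{thm:JL}, $R(x)$ is an
$(\eta,\eta w^2,\nu)$-approximation of $\Phi_A(x)$.
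\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:covutil}]
Apply Theorem~\ref{thm:JL} to $Bx$, whose squared norm is $\Phi_A(x)+w^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
The output is a function of $MB\sim\cG(\bar A\T\bar A+w^2I)$. For neighbors $A$
and $A'$, take $F=\bar A$, $F'=\bar A'$ and $N=w^2I$. Centering is an orthogonal
projection, so $\Delta=F'-F$ has rank at most one and operator norm at most $1$.
Hence $w_0^2\,\Delta\T\Delta\preceq N$, and Claim~\ref{clm:main} applies.
\end{proof}

Finally, we prove the statement about the transform itself, in which nothing is
added to the input. The common part $N$ must now be found inside the data. The
difference between the two covariances is bilinear in the midpoint of the inputs
and in their difference. So we can shrink the midpoint and stretch the
difference, and use the covariance that is left over as noise.

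\begin{theorem}\label{thm:plain}
Let $A'-A$ have rank at most one and operator norm at most $1$. If the singular
values of $A$ are at least $w\ge2w_0+2$, then the distributions of $MA$ and $MA'$
are related by $\approx$.
\end{theorem}

\begin{proof}
Let $D=A'-A$ and $C=(A+A')/2$, so that $A=C-D/2$ and $A'=C+D/2$. Take
\[
F=\frac{C-D}{\sqrt2},\qquad F'=\frac{C+D}{\sqrt2},\qquad
N=\tfrac12C\T C-\tfrac14D\T D .
\]
Expanding the products gives $A\T A=F\T F+N$ and ${A'}\T A'={F'}\T F'+N$, and
$\Delta=\sqrt2D$ has rank at most one. Every $x$ satisfies
$\|Cx\|\ge(w-\frac12)\|x\|\ge(2w_0+1)\|Dx\|$, so
\[
x\T Nx\ge\Bigl(\tfrac12(2w_0+1)^2-\tfrac14\Bigr)\|Dx\|^2
\ge2w_0^2\|Dx\|^2=w_0^2\|\Delta x\|^2 .
\]
Claim~\ref{clm:main} gives $\cG(A\T A)\approx\cG({A'}\T A')$.
\end{proof}

\subsection{Comparison with Other Proofs}

The proof in~\cite{BBDS12} compares the densities of a single row. It bounds the
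ratio of determinants by the inequalities of Weyl and Lidskii, bounds the
exponents by singular value decompositions, and then composes over the $r$ rows.
Graphs, unaltered matrices and altered matrices each need their own calculation.

The shortest earlier arguments we know are those of Sheffet~\cite{She15} and Lev
et al.~\cite{Lev25}. The first uses the matrix determinant lemma, the
Sherman--Morrison formula and $\chi^2$ tail bounds. The second evaluates the
formula for the R\'enyi divergence between multivariate Gaussians, estimates the
resulting logarithms, and converts the estimate to an $(\epsilon,\delta)$
guarantee. Both assume that rows are bounded, so that the covariance changes by
bounded terms of the form $xx\T$. This suits the graph case, after restricting to
$\one^\perp$. It does not directly give Theorems~\ref{thm:cov}
and~\ref{thm:plain}, where changing a row $a$ to $a+v$ changes the covariance by
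$av\T+va\T+vv\T$, with $a$ unbounded. General comparisons of
Gaussians~\cite{AKTVZ23,WLMZ23} can handle such a change. They diagonalize one
covariance relative to the other and analyze a weighted sum of $\chi^2$
variables, and one must still bound the relative eigenvalues.

In our proof the only density is that of $\cN(0,I_r)$, and it is only translated.
Thus no normalizing constant appears, and singular covariances need no special
care. All $r$ rows are handled at once, and the only facts used about Gaussians
beyond this density are that covariances add and the integrals~\eqref{eq:mgf}.

\section{Discussion and Open Problems}\label{sec:open}

\paragraph{Constants.}
The proof of Claim~\ref{clm:main} gives $M$ and $Z$ to the adversary, and we do
not claim that its constants are optimal. For numerical calibration with bounded
rows, the exact formulas of~\cite{Lev25,WLMZ23} remain preferable. Is there an
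equally simple splitting that attains the exact privacy profile?

\paragraph{Other projections.}
We use that a Gaussian is a sum of independent Gaussians, and that one summand
hides a small shift of the others. It would be interesting to know which
non-Gaussian or structured projections admit a useful splitting of this kind.

\appendix
\section{Facts about the Original Parameters}\label{app}

Let $k=\ln(2/\delta)$. The values of $w$ used in~\cite{BBDS12} are
\[
w_{\rm gr}=\frac{\sqrt{32rk}}{\epsilon}\,\ln\frac{4r}{\delta}
\qquad\text{and}\qquad
w_{\rm cov}=\frac{16\sqrt{rk}}{\epsilon}\,\ln\frac{16r}{\delta}.
\]
The first is used for graphs, and the second both for the covariance algorithm
and for the plain transform.

\begin{fact}
If $\epsilon\le6k$, then $w_{\rm gr}\ge2w_0$ and $w_{\rm cov}\ge2w_0+2$. Hence
Theorems~\ref{thm:graph}, \ref{thm:cov} and~\ref{thm:plain} hold with the
original values of $w$.
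\end{fact}

\begin{proof}
We have $\epsilon+2\ell\le8k$ and $r+2\ell\le r(1+\ell)^2\le r\ln^2(4r/\delta)$.
Multiplying these gives $2w_0\le w_{\rm gr}$, and so
$w_{\rm cov}\ge2w_{\rm gr}\ge4w_0$. Also $\ln(16r/\delta)\ge k+1\ge2\sqrt k$, so
$w_{\rm cov}\ge32k/\epsilon\ge4$. Average the two bounds on $w_{\rm cov}$.
\end{proof}

\paragraph{The range of the original proof.}
By~\cite{DRV10}, the composition of $r$ mechanisms that are each
$(\epsilon_0,\delta_0)$-differentially private is
$(\epsilon',r\delta_0+\delta')$-differentially private, where
\[
\epsilon'=\epsilon_0\sqrt{2r\ln(1/\delta')}+r\epsilon_0(e^{\epsilon_0}-1).
\]
In~\cite{BBDS12} this is applied with $\epsilon_0=\epsilon/\sqrt{4rk}$ and
$\delta_0=\delta/(2r)$, which leaves $\delta'=\delta/2$. Then
$\epsilon'\ge\epsilon/\sqrt2+\epsilon^2/(4k)$, and this exceeds $\epsilon$ once
$\epsilon>1.2k$.

\paragraph{Some bound on $\epsilon$ is necessary for the original parameters.}
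Fix $\delta$, $w=3$ and $n=7$. Let $r\to\infty$, and choose $\epsilon$ so that
$w_{\rm gr}=3$ (respectively, $w_{\rm cov}=3$). Then $\epsilon=O(\sqrt r\ln r)$.
Compare the empty graph with the single edge $\{1,2\}$ (respectively, the zero
$n\times1$ matrix with $e_1$). The $(1,1)$ entry of the output is distributed as
$\alpha\chi_r^2/r$ on the first input and as $\beta\chi_r^2/r$ on the second,
where $0<\alpha<\beta$ do not depend on $r$. It exceeds $(\alpha+\beta)/2$ with
probability $e^{-\Omega(r)}$ in the first case and $1-o(1)$ in the second. Since
$e^{\epsilon-\Omega(r)}+\delta\to\delta<1$, privacy fails for large $r$.

\end{document}
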